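\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathbb W}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\area}{area}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}{Question}

\title[Wild Milnor attractors without attractors or repellers]{Wild Milnor
attractors for smooth diffeomorphisms with neither attractors nor repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

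\begin{abstract}
On every closed connected manifold of dimension at least three, and in every
isotopy class, we construct a $C^2$-open set of diffeomorphisms whose
$C^r$-generic elements, $2\le r\le\infty$, have neither attractors nor
repellers. In dimension three this answers a question of Bonatti and Shinohara.
Each diffeomorphism in the set has one quasi-attractor and one quasi-repeller.
Apart from finitely many zero-dimensional basic sets, its other
chain-recurrence classes lie in two discs. Lebesgue almost every orbit is
equidistributed with respect to a single SRB measure.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{}
Bonatti, Li and Yang \cite{BLY} proved that in dimension at least three there
are locally generic $C^r$ diffeomorphisms without attractors. Potrie \cite{P}
then found examples on $\mathbb T^3$ with a much more complete description. In
them, all chain-recurrence classes but one lie in periodic surfaces. The Milnor
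attractor and the entropy maximizing measure are unique, and so is the SRB
measure when $r\ge2$. He also gave a version in an attracting region of an
arbitrary manifold, for which he left the existence of these measures open.

In dimension three, both constructions prevent the quasi-attractor from being
isolated by means of a sequence of sources, so they produce infinitely many
repellers. In \cite{BLY} the repellers are removed only in dimension at least
four. Bonatti and Shinohara \cite{BS} removed them in dimension three for $r=1$,
using perturbations that are specific to the $C^1$ topology. They asked whether
a $3$-manifold carries $C^r$-locally generic diffeomorphisms without attractors
or repellers for $2\le r\le\infty$ \cite[Question 2]{BS}.

\subsubsection{}
We answer this question affirmatively. At the same time we obtain a description
like the one in \cite{P} on every manifold.

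\begin{thmintro}
Let $M$ be a closed connected manifold of dimension at least three. Every
isotopy class contains a non-empty open set $\cU\subset\Diff^2(M)$ such that,
for each $2\le r\le\infty$, a $C^r$-generic $f\in\cU$ has no attractors, no
repellers, and infinitely many chain-recurrence classes. Moreover, for every
$f\in\cU$:
\begin{itemize}
\item[-] With the exception of one quasi-attractor, one quasi-repeller and
finitely many zero-dimensional basic sets, all the classes lie in two discs of
dimension two.
\item[-] There is a unique Milnor attractor, and it is a homoclinic class.
\item[-] There is an SRB measure whose statistical basin has full measure in $M$.
\item[-] There is a unique entropy maximizing measure.
\end{itemize}
\end{thmintro}

In one respect this is weaker than \cite{P}: our set is open in the $C^2$
topology, and we make no claim for $r=1$. Together with \cite{BS}, the theorem
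gives locally generic diffeomorphisms without attractors or repellers on every
closed $3$-manifold for every $r=1,2,\dots,\infty$.

\subsubsection{}
A second motivation comes from volume hyperbolicity, which rules out sinks and
sources near a class. Question 1 of \cite{BS} asks whether, in dimension three
and for $r\ge2$, a volume hyperbolic class can be locally generically
non-isolated without lying in a normally hyperbolic surface. Our examples show
that it can.

The examples in \cite{BLY,P,BS} have a strong unstable direction. Our
quasi-attractor has a strong \emph{stable} direction, and the quotient by it is
an area-expanding immersion of a disc into itself. The immersion covers an
annulus many times, and this governs almost every orbit. It also covers a small
region exactly once, and we place a Newhouse horseshoe there. The horseshoe
belongs to the quasi-attractor. The sources of the immersion which appear next to
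it have no preimages outside their own orbits, so they lift to saddles that the
quasi-attractor cannot reach.

\subsection{Terminology and known results}

\subsubsection{}{\bf Chain recurrence.}
A compact set $U$ is \emph{trapping} if $f(U)\subset\Int U$. A
\emph{quasi-attractor} is a chain-recurrence class with a basis of trapping
neighborhoods. An \emph{attractor} is a quasi-attractor which is isolated in the
chain-recurrent set. Transitive topological attractors are attractors in this
sense. \emph{Quasi-repellers} and \emph{repellers} are defined using $f^{-1}$.

We use the following facts from Conley's theory (see \cite{C}). Every
$\omega$-limit set lies in a class. A trapping set contains each class that it
meets and, if non-empty, contains a quasi-attractor. The restriction of $f$ to a
class has no proper non-empty trapping subset.

For $\cU$ open in $\Diff^2(M)$, a property is \emph{$C^r$-generic in $\cU$} if it
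holds on a residual subset of $\cU\cap\Diff^r(M)$ for the $C^r$ topology.

\subsubsection{}{\bf Volume hyperbolicity.}
An invariant set with a dominated splitting $E^s\oplus E^{cu}$, where
$\dim E^{cu}=2$, is \emph{volume hyperbolic} if $Df$ uniformly contracts vectors
in $E^s$ and uniformly expands area in $E^{cu}$. We use the same name when this
holds for $f^{-1}$. For strong stable manifolds and normal hyperbolicity we refer
to \cite{HPS}.

\subsubsection{}{\bf Persistent tangencies.}
For $0<\lambda<1/2$, let $\cC_\lambda\subset[0,1]$ be the Cantor set generated
by $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$. Its thickness is
$\lambda/(1-2\lambda)$. Two Cantor sets in a line are \emph{linked} if the convex
hull of each has an endpoint of the other in its interior.

\begin{thm}[Newhouse \cite{N1,N2}; see {\cite[Chapters 4 and 6]{PT}}]\label{t.N}
Let $\Lambda$ be an affine horseshoe of a smooth surface diffeomorphism $g$.
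Consider compact families of unstable arcs and of stable arcs of $\Lambda$, each
indexed by a cylinder of the corresponding Cantor set. Suppose that they extend
to smooth foliations which are quadratically tangent along an arc $\ell$,
transverse to the leaves and disjoint from $\Lambda$. Suppose also that the two
families cut $\ell$ in linked Cantor sets whose thicknesses have product greater
than $1$. Then, for every diffeomorphism $C^2$-close to $g$, the continuations
of the two families have a quadratic tangency near $\ell$.
\end{thm}

\subsubsection{}\label{s.srb}{\bf Milnor attractors and SRB measures.}
The \emph{basin} of a compact invariant set consists of the points whose
$\omega$-limit set it contains. A \emph{Milnor attractor} \cite{Mi} is a chain
transitive compact invariant set whose basin has positive Lebesgue measure,
strictly larger than that of any proper compact invariant subset. It is
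\emph{minimal} if the basins of these subsets are null.

By an \emph{SRB measure} we mean an ergodic measure $\mu$ without zero Lyapunov
exponents and with absolutely continuous conditional measures on unstable
manifolds. Its \emph{statistical basin} $B(\mu)$ is the set of points whose
empirical measures converge to $\mu$.

\begin{thm}[{\cite[Theorem A]{ABV}, \cite[Theorem A]{ADLP}}]\label{t.ABV}
Let $g$ be a $C^2$ diffeomorphism and let $N$ be a compact forward invariant set
of positive Lebesgue measure. Suppose that $N$ carries a continuous invariant
dominated splitting $E^s\oplus E^{cu}$ with $E^s$ uniformly contracted, and that
for some $c>0$ and almost every $\xi\in N$,
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n
\log\|Dg^{-1}|_{E^{cu}(g^k\xi)}\|\le-c .
\]
Then there are finitely many SRB measures, with positive exponents along
$E^{cu}$, whose statistical basins cover almost all of $N$.
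\end{thm}

We need two further facts about an SRB measure $\mu$ of a $C^2$ diffeomorphism.
Its conditional densities are positive \cite{LY}, so its support contains an
unstable disc almost all of whose points lie in $B(\mu)$. Also, its support lies
in the closure of the hyperbolic periodic points with the same unstable dimension
as $\mu$ \cite{K}.

\subsection{Statement of the theorems}
The first theorem is local. Let $\BB\subset\RR^d$ be the closed ball of radius
$5$.

\begin{thmA}
For $d\ge3$ there is a smooth embedding $F:\BB\to\Int\BB$, which can be chosen
to preserve or to reverse orientation, with the following property. If a smooth
diffeomorphism of a closed $d$-manifold equals $F$ on an embedded copy of $\BB$,
then it has a $C^2$-neighborhood $\cU$ such that:
\begin{itemize}
\item[(a)] Every $f\in\cU$ contracts volume on $\BB$, and its maximal invariant
set in $\BB$ is volume hyperbolic. There is no quasi-repeller in $\BB$.
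\item[(b)] Every $f\in\cU$ has exactly one quasi-attractor $Q_f$ in $\BB$. All
the other classes in $\BB$ lie in a single locally invariant, normally
hyperbolic disc $\Sigma_f$ of dimension two.
\item[(c)] Every $f\in\cU$ has an SRB measure $\mu_f$ whose statistical basin
contains almost all of $\BB$. Its support $H_f\subset Q_f$ is a homoclinic class,
lies in no embedded surface, and is the $\omega$-limit set of almost every point
of $\BB$.
\item[(d)] For $2\le r\le\infty$ and $C^r$-generic $f\in\cU$, a point of $H_f$ is
accumulated by periodic saddles whose orbits are chain-recurrence classes. In
particular $Q_f$ is not an attractor.
\end{itemize}
\end{thmA}

Using this model and its inverse, we get the precise form of the theorem stated
above.

\begin{thmB}
Let $M$ be a closed connected manifold of dimension $d\ge3$. Every isotopy class
contains a non-empty open set $\cU\subset\Diff^2(M)$ such that:
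\begin{itemize}
\item[(a)] Every $f\in\cU$ has exactly one quasi-attractor $Q_f^+$ and one
quasi-repeller $Q_f^-$. Both are volume hyperbolic, and neither lies in an
embedded surface.
\item[(b)] Apart from finitely many zero-dimensional basic sets, the other
classes of $f\in\cU$ lie in two locally invariant, normally hyperbolic discs of
dimension two.
\item[(c)] For $2\le r\le\infty$ and $C^r$-generic $f\in\cU$, neither $Q_f^+$ nor
$Q_f^-$ is isolated. Hence $f$ has infinitely many classes, no attractors and no
repellers.
\item[(d)] Every $f\in\cU$ has an SRB measure whose statistical basin has full
measure in $M$. Its support is a homoclinic class and is the only Milnor
attractor of $f$. This Milnor attractor is minimal. The same holds for $f^{-1}$.
\item[(e)] Every $f\in\cU$ has a unique entropy maximizing measure.
\end{itemize}
\end{thmB}

\subsection{Comments and open questions}

\subsubsection{}
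Several ingredients are borrowed. Replacing sinks by attracting balls without
attractors is the scheme of \cite{BLY}, and locating the classes through a
quotient map is the approach of \cite{P}. Area-expanding surface maps with large
attractors appear in \cite{T}, and Newhouse sets inside attractors which expand
center-unstable volume appear in \cite{TS}. The count of itineraries in
Lemma~\ref{l.freq} follows an idea of \cite{BV,ABV}, and the continuation
argument in Lemma~\ref{l.unfold} is in the spirit of \cite{YA}. What we add is
the combination of a singly covered region with global control of the immersion.

\subsubsection{}
Our tangencies come from stable intersections of Cantor sets, which do not exist
in the $C^1$ topology \cite{Mo}. We have not been able to settle the following.

\begin{quest}
In dimension three, is there a non-empty $C^1$-open set in which, for every $r$,
the $C^r$-generic diffeomorphisms have neither attractors nor repellers?
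\end{quest}

\subsubsection{}
Part (e) of Theorem B is elementary: the measure is carried by an auxiliary
horseshoe of large entropy, which lies outside $Q_f^\pm$. This leaves a finer
problem.

\begin{quest}
In Theorem A, does the restriction of $f$ to $Q_f$ have a unique entropy
maximizing measure?
\end{quest}

\subsection{Plan of the paper}
Section~\ref{s.crit} gives a criterion for a periodic orbit to form a class by
itself, and a lemma for creating such orbits. Theorem A is proved in
Section~\ref{s.A} and Theorem B in Section~\ref{s.B}.

\section{A criterion for expelling periodic orbits}\label{s.crit}

\begin{prop}\label{p.crit}
Let $N$ be a non-empty trapping set for a diffeomorphism $f$. Let
$\DD\subset\RR^2$ be a closed disc, $T:\DD\to\Int\DD$ a $C^1$ local
diffeomorphism, and $\pi:N\to\Int\DD$ a $C^1$ submersion. Assume that:
\begin{itemize}
\item[-] $\pi\circ f=T\circ\pi$, and the diameter of $f^n(\pi^{-1}(z))$ tends to
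zero uniformly in $z$.
\item[-] There is a set $O\subset\DD$ with non-empty interior which is contained
in some forward iterate of each non-empty open subset of $\DD$.
\end{itemize}
Then the following hold.
\begin{enumerate}
\item Distinct classes in $N$ have disjoint projections.
\item There is exactly one quasi-attractor $Q$ in $N$, and $\pi(Q)\supset O$.
\item Let $\cP\subset N$ be a periodic orbit. If $\pi(\cP)$ is a hyperbolic
source of $T$ and each of its points has only one preimage in $\DD$, then $\cP$
is a class, different from $Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Points in the same fiber have the same $\omega$-limit set, which gives (1).

Let $Q\subset N$ be a quasi-attractor. The projection of a trapping neighborhood
of $Q$ is forward invariant and has interior, so it contains $O$. By compactness
$\pi(Q)\supset O$, and uniqueness follows from (1).

Under the hypothesis of (3), all preimages of points near $\pi(\cP)$ are near
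$\pi(\cP)$. So this orbit has an open neighborhood $W$ with
$T^{-1}(\overline W)\subset W$ and $\bigcap_{n\ge0}T^{-n}(W)=\pi(\cP)$. The set
$N\setminus\pi^{-1}(W)$ is then trapping and does not contain $\cP$. Hence the
class of $\cP$ lies in $\pi^{-1}(W)$. Being invariant, it projects onto
$\pi(\cP)$, and by the contraction of fibers it equals $\cP$. It is not $Q$,
because $\pi(Q)$ is infinite.
\end{proof}

Our quotient maps and invariant discs will have limited smoothness. To treat all
$r\le\infty$ at once, we unfold tangencies directly in $M$.

\begin{lem}\label{l.unfold}
Let $f\in\Diff^2(M)$ have a basic set $\Lambda$ with one-dimensional unstable
manifolds, and let $p\in\Lambda$. Suppose that a stable and an unstable manifold
of points of $\Lambda$ are quadratically tangent at $c\notin\Lambda$. Let $\Xi$
be the union of $\Lambda$ and the orbit of $c$, and let $\eps>0$. Then there is
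$h$, arbitrarily $C^\infty$-close to the identity, such that $h\circ f$ has a
periodic orbit with eigenvalue $1$ which stays within $\eps$ of $\Xi$ and passes
within $\eps$ of $p$.
\end{lem}

\begin{proof}
Take a closed ball $B$ about $c$ with $B\cap\Xi=\{c\}$, and a smooth vector field
supported in $B$ and transverse to $W^s(c)$ at $c$. Let $h_s$ be its flow and put
$f_s=h_s\circ f$. Since the tangency is quadratic, there are compact
neighborhoods $D^s\subset W^s(c)$ and $D^u\subset W^u(c)$ of $c$ with
$D^s\cap D^u=\{c\}$ and with the following property, after reversing the field if
necessary. For small $s>0$, the arc $h_{-s}(D^u)$ misses $D^s$, while $h_s(D^u)$
crosses $D^s$ transversally at a point $c_s$, and $c_s\to c$ as $s\to0$.

Reduce $\eps$ so that $\eps<d(B,\Xi\setminus\{c\})$ and so that any $f$-orbit
which $\eps$-shadows an orbit of $\Lambda$ coincides with it. By the stable
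manifold theorem we may also assume that
\begin{equation}\label{e.shadow}
d(f_s^k\xi,f^kc)\le\eps\ \text{ for all }k\in\mathbb Z
\quad\Longrightarrow\quad \xi\in D^s\cap h_s(D^u).
\end{equation}
Indeed, such an orbit visits $B$ only at time $0$. In particular, no orbit of
$\Xi$ is $\eps$-shadowed by a different $f$-orbit.

Choose periodic pseudo-orbits $(P_n(k))_{k\in\mathbb Z}$ of $f$, of periods
$\ell_n$, whose jumps tend to zero as $n\to\infty$. We require that
$P_n(k)=f^k(c)$ for $|k|\le n$, and that the rest of the period lies in $\Lambda$
and includes $p$. Let $\mathcal Z_n$ be the compact set of pairs $(s,\xi)$ with
\[
|s|\le s_0,\qquad f_s^{\ell_n}(\xi)=\xi,\qquad
d(f_s^k\xi,P_n(k))\le\eps\ \text{ for all }k .
\]
If $s_0$ is small and $n$ is large, the last inequalities are strict on
$\mathcal Z_n$. Otherwise we could shift time to a place where equality holds
and pass to a limit with $s\to0$ and $n\to\infty$. This would give an orbit of
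$\Xi$ that is $\eps$-shadowed by a different $f$-orbit.

Fix such an $s_0$, so small that the $f_{s_0}$-orbit of $c_{s_0}$ stays within
$\eps/2$ of the orbit of $c$. By \eqref{e.shadow} and compactness, $\mathcal Z_n$
has no point with $s=-s_0$ when $n$ is large. On the other hand, the union of
$\Lambda$ and the orbit of $c_{s_0}$ is hyperbolic for $f_{s_0}$. Replace the
orbit of $c$ in $P_n$ by that of $c_{s_0}$. The jumps still tend to zero, so the
shadowing lemma gives a point of $\mathcal Z_n$ with $s=s_0$ when $n$ is large.

Thus the projection of $\mathcal Z_n$ to $[-s_0,s_0]$ is closed, non-empty and
proper, and so it is not open. By the implicit function theorem, $1$ is an
eigenvalue of $Df_s^{\ell_n}(\xi)$ for some $(s,\xi)\in\mathcal Z_n$. Since $s_0$
can be taken arbitrarily small, the lemma follows.
\end{proof}

\section{An example in a ball. Proof of Theorem A}\label{s.A}

\subsection{Building the example}
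Write $z=(x,y)$ for points of $\RR^2$, $B(z,r)$ for open discs, and $\DD_r$ for
the closed disc of radius $r$ about the origin. Put $\DD=\DD_3$ and
$\DD'=\DD_{5/4}$. The planar map will depend on a large parameter $L$. This
parameter is chosen last: none of the constants
$\theta,V,m,C_0,b,a,C_1,c_0,n_0,c_1,\rho$ below depends on it.

\subsubsection{}
Let $S$ be a smooth convex closed curve obtained by flattening the top of the
unit circle inside the strip $|x|<1/5$. Choose $\theta>0$ and $y_0$ so that its
flat part contains the segment $I_2$, where
$I_j=[-j\theta,j\theta]\times\{y_0\}$. Take a smooth unit speed curve
$\gamma:\RR\to\DD_1$ and $t_1>1/2$ such that:
\begin{itemize}
\item[-] $\gamma|_{[-t_1,t_1]}$ is an embedded arc in the strip $|x|\le1/4$, with
endpoints on the line $x=-1/4$. We have $\gamma(t)=(0,t)$ for $|t|\le1/2$, and
$|y|>1/2$ on the rest of this arc.
\item[-] For $t\le-t_1$ and for $t\ge t_1$, the curve runs counterclockwise along
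$S$.
\end{itemize}
So $\gamma$ winds around $S$, except that once it takes a shortcut along the
vertical diameter.

Let $\mathbf n(t)$ be the unit normal to the right of $\gamma$, and put
$\Gamma(t,v)=\gamma(t)+v\,\mathbf n(t)$. The vectors $\partial_t\Gamma$ and
$\partial_v\Gamma=\mathbf n$ are orthogonal. Fix $0<V\le1/100$ such that for
$|v|\le V$ we have $|\partial_t\Gamma|\ge1/2$, the map $\Gamma$ is injective on
$|t|\le t_1$, and for $|t|\ge t_1$ it gives tubular coordinates around $S$. In
these coordinates $v$ is the signed distance to $S$. For $J\subset[-V,V]$, let
$S[J]$ be the set of points whose signed distance to $S$ lies in $J$.

Choose a smooth odd function $\psi_0:\RR\to(-V,V)$ with $0<\psi_0'\le1$, such
that $\psi_0'\le V$ for $|x|\ge1/4$ and $\psi_0(x)=x$ on some interval
$[-\delta,\delta]$. Then fix, in this order,
\[
m=\tfrac13\min_{[-3,3]}\psi_0',\qquad C_0=\frac{30}{m\theta},\qquad
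b>\max\Big\{10t_1,\frac{32C_0}{m}\Big\},
\]
and $a\in(1/3,1/2)$ so close to $1/2$ that
\begin{equation}\label{e.thick}
\frac{a}{1-2a}\cdot\frac1{b-2}>1 .
\end{equation}
Put $\psi=a\psi_0$, so that $m\le\psi'\le1/2$ on $[-3,3]$.

For $L>b$, take a smooth function $\kappa:\RR\to[b,L^2]$ which equals $b$ on
$[-1/2,1/2]$ and which satisfies, for $|t|\ge t_1$,
\[
\kappa(t)\ge L,\qquad \kappa(t)=L\ \text{ if }\gamma(t)\in I_{1/2},\qquad
\kappa(t)=L^2\ \text{ if }\gamma(t)\notin I_1 .
\]
Let $\phi$ solve $\phi'=\kappa\circ\phi$ with $\phi(0)=0$. From now on $t$ also
denotes the function $\phi(y)$ on the plane. Define a local diffeomorphism by
\[
T_0(x,y)=\Gamma(\phi(y),\psi(x)).
\]
On the rectangle $R_0=[-\delta,\delta]\times[-\delta/b,\delta/b]$ it is the
linear map $(x,y)\mapsto(ax,by)$.

\subsubsection{}\label{s.horse}
We next insert a thick horseshoe. Take smooth compactly supported functions
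$\alpha,\beta,\chi:\RR\to[0,1]$ as follows.
\begin{itemize}
\item[-] $\alpha=0$ near $[0,1/b]$, $\alpha(y)=y$ near $1/2$, and $\alpha=1-a$
near $[1-1/b,1]$.
\item[-] $\beta=0$ near $(-\infty,a]$ and $\beta=1-1/b$ near $[1-a,1]$. On a fixed
neighborhood of $1/2$ we have $\beta(X)=X+(X-\frac12)^2-\nu$, where $\nu>0$ is
small.
\item[-] $\chi=1$ on $[-2,2]$, and $|\chi'|\le1/10$.
\end{itemize}
Let $K=K_2\circ K_1$, where
\[
K_1(x,y)=(x+a^{-1}\alpha(y)\chi(x),\,y),\qquad
K_2(x,y)=(x,\,y-\beta(ax)\chi(y)).
\]
This is a compactly supported diffeomorphism with $\det DK\ge1/2$, and it fixes
each point of the negative $x$-axis. Near the square $[0,1]^2$, the composition
of $K$ with the linear map $(ax,by)$ sends $(x,y)$ to $(X,Y)$, where
\[
X=ax+\alpha(y),\qquad Y=b\,(y-\beta(X)).
\]
On $[0,1]\times[0,1/b]$ this is $(ax,by)$, and on $[0,1]\times[1-1/b,1]$ it is
$(ax+1-a,\,by+1-b)$. So $\cC_a\times\cC_{1/b}$ is an affine horseshoe containing
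the origin. Its local unstable and stable manifolds are vertical and horizontal
segments across the square.

For small $x_0$, the part of the line $x=x_0$ near $y=1/2$ is sent to the
parabola
\[
Y=b\big(\nu-ax_0-(X-\tfrac12)^2\big).
\]
These parabolas are quadratically tangent to the horizontal lines along $X=1/2$.
Fix a large integer $k$, and then fix $\nu$ with
$0<b\nu<\min\{ba^{k+1},b^{-k}\}$. The Cantor sets
\[
\{b(\nu-ax_0):x_0\in\cC_a\cap[0,a^k]\}\qquad\text{and}\qquad
\cC_{1/b}\cap[0,b^{-k}]
\]
are linked. By \eqref{e.thick}, Theorem~\ref{t.N} applies. The tangencies it
gives are between a local stable manifold and the image of a local unstable
manifold, so their orbits stay near the square.

Conjugate $K$ by a homothety so that its support and the rescaled square lie in
$\Int R_0$, and keep the name $K$. Our planar model is
\[
T_*=T_0\circ K .
\]

\subsubsection{}
We cut $\DD$ into closed horizontal strips. The \emph{central} strip is
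$\Delta_0=\DD\cap\{|t|\le t_1\}$, which lies in $\{|y|\le1/10\}$. For $j=1,2$ put
\[
G_j=\{z\in\DD:\ |t|\ge t_1,\ \gamma(t)\in I_j\}.
\]
The \emph{good} strips are the components of $G_1$. The \emph{fast} strips are
the closures of the components of $\DD\setminus(\Delta_0\cup G_1)$. We also set
\begin{gather*}
O=S[\psi([-\tfrac34,\tfrac34])],\qquad A=S[\psi([-\tfrac32,\tfrac32])],\\
Z=A\cap\{|x|\ge\tfrac25\},\qquad \cE=\{(v_1,v_2):|v_2|\le|v_1|/10\}.
\end{gather*}
Finally, define
\[
C_1=\frac4m\sup\|DK^{-1}\|,\qquad c_0=\frac{\theta}{2C_1},\qquad
c_1=\frac{c_0}{2C_1^{n_0}},\qquad (4C_0^2)^\rho=\frac32,
\]
where the integer $n_0$ satisfies $4^{-n_0}\area(\DD)<\area(\DD_{c_0/2})$.

\begin{lem}\label{l.P}
If $L$ is large, then $L^\rho\ge4C_1^2$, and every $T$ sufficiently $C^1$-close
to $T_*|_\DD$ has the following properties.
\begin{itemize}
\item[(P1)] $T:\DD\to\Int\DD'$ is a local diffeomorphism, injective on each strip
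$\Delta$. The numbers $j_\Delta=\min_\Delta|\det DT|$ are greater than $4$, and
\[
\sum_\Delta j_\Delta^{-1}<C_0,\qquad
\sum_{\Delta\text{ not good}}j_\Delta^{-1}<\frac1{4C_0}.
\]
\item[(P2)] $\|(DT)^{-1}\|<C_1$ on $\DD$. On $G_2$ we have
$\|(DT^2)^{-1}\|<C_1/L$ and $\|dt\circ(DT)^{-1}\|<2$. Also
$T(G_2)\subset\{y>1/2\}$.
\item[(P3)] $T^2(B(z,c_1))\supset O$ for every $z\in\DD'$ with $y\ge1/2$.
\item[(P4)] $T(\Delta_0)\subset\{|x|<1/3\}$. If
$z\in\overline{\DD\setminus\Delta_0}$, then $|Tz|>1/2$, and if in addition
$|x|\le1/2$, then $Tz\in\Int O$.
\item[(P5)] $T(\DD')\cap\{|x|\ge2/5\}\subset\Int A$. Suppose that
$z=(x,y)\in\DD$ and $Tz\in Z$. Then $|x|<2$, and $|x|>5/4$ if $Tz\in\partial A$.
Moreover $DT(z)^{-1}$ maps $\cE\setminus\{0\}$ into $\Int\cE$, and if $z\in Z$ it
more than doubles $|v_1|$ on $\cE\setminus\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
All the properties except (P3) are $C^1$-open by compactness, so we check them
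for $T_*$.

(P1). On each strip $\Gamma$ is injective, so $T_*$ is too. Also
$|\det DT_*|\ge m\phi'/4$. A complete good strip has height at least $\theta/L$.
Hence there are at most $7L/\theta$ good strips and at most $7L/\theta$ fast
ones. The good, fast and central strips contribute to the sum at most
\[
\frac{28}{m\theta},\qquad \frac{28}{m\theta L}\qquad\text{and}\qquad
\frac4{mb}<\frac1{8C_0},
\]
respectively. This gives (P1) for large $L$.

(P2). We have $\|(DT_0)^{-1}\|\le1/m$, which gives the first bound. For
$z\in G_2$,
\[
DT_*(z)=\begin{pmatrix}0&-\phi'(y)\\ \psi'(x)&0\end{pmatrix},
\]
so $\|dt\circ DT_*(z)^{-1}\|=1$. The point $T_*z$ is within $V$ of $I_2$, and so
it lies in $\{y>1/2\}$, where $\phi'\ge L$. Therefore $DT_*(T_*z)^{-1}$ sends a
unit vector to some $(v_1,v_2)$ with $|v_1|\le1/m$ and $|v_2|\le2/L$. In turn,
$DT_*(z)^{-1}$ sends this vector to $(v_2/\psi',-v_1/\phi')$, whose norm is at
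most $3/(mL)<C_1/L$.

(P4) and (P5). The set $T_*(\Delta_0)$ is within $V$ of the strip $|x|\le1/4$. If
$|t|\ge t_1$, the signed distance from $T_*z$ to $S$ is $\psi(x)$. These two facts
give (P4) and the assertions of (P5) about positions. If $T_*z\in Z$, then
$|t|>t_1$ and $\gamma(t)$ is on the unit circle. So $\mathbf n(t)=\gamma(t)$, and
its first coordinate has absolute value at least $1/3$. For
$\mathbf v=(1,v_2)\in\cE$ we get $|\langle\mathbf v,\mathbf n\rangle|>1/5$ and
\[
DT_*(z)^{-1}\mathbf v=\big(\langle\mathbf v,\mathbf n\rangle/\psi'(x),\,v_2'\big),
\qquad |v_2'|\le3/L .
\]
The remaining assertions follow, since $\psi'\le1/2$ everywhere and
$\psi'\le1/100$ for $|x|\ge1/4$.

(P3). The length of $S$ is less than $7$. So $T_*$ maps any vertical segment in
$\{y\ge1/5\}$ of length $7/L$ and abscissa $x$ onto the whole curve
$S[\{\psi(x)\}]$. Assume $7/L\le mc_1/2$. The disc $B(z,c_1/2)$ contains a square
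of side $c_1/2$, so its image contains $S[J]$ for an interval $J$ of length
$mc_1/2$. For each $|x|\le3/4$, the middle curve of $S[J]$ has a point with
abscissa $x$ and $y>1/2$. The signed distance is $1$-Lipschitz, so the vertical
segment of length $mc_1/2$ centered at that point lies in $S[J]$. Hence
$T_*^2(B(z,c_1/2))\supset O$.

For $T$ close to $T_*$, lifting segments and using (P2) gives
\begin{equation}\label{e.ball}
T(B(z',r))\supset B(Tz',r/C_1)\qquad\text{whenever }B(z',r)\subset\DD .
\end{equation}
Apply this twice, starting with $r=c_1/2$ and $z'\in B(z,c_1/2)$. It shows that
(P3) holds as soon as $\sup|T^2-T_*^2|<c_1/(2C_1^2)$.
\end{proof}

\subsubsection{}
We fix $L$ and lift $T_*$ to an embedding. Write points of $\RR^d$ as $(z,w)$
with $w\in\RR^{d-2}$. Let $\WW$ be the closed unit ball of $\RR^{d-2}$, let $e$ be
a unit vector in it, and put $N=\DD_2\times\WW$. Choose a smooth function $\eta$
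of small $C^1$ norm which vanishes on $[-\frac1{2b},\frac1{2b}]$ and is strictly
increasing on the two complementary half-lines. For small $\epsilon>0$ define
\[
F(z,w)=\big(T_*(z),\ \eta(y)\,e+\epsilon\,\iota(w)\big),
\]
where $\iota$ is the identity or a reflection, according to the orientation
wanted. This is a local diffeomorphism with $F(\BB)\subset\Int N$.

The map $T_*$ is injective on the band $|y|\le\frac1{2b}$ and on each horizontal
line. So $\eta(y)\ne\eta(y')$ whenever $z\ne z'$ and $T_*z=T_*z'$. Such pairs form
a compact subset of $\DD_5\times\DD_5$, because $T_*$ is locally injective. Thus
$F$ is injective on $\BB$ if $\epsilon$ is small. We also take $\epsilon$ so
small that $|\det DF|<1$ on $\BB$. In the next two paragraphs $\epsilon$ is
reduced further, and then $f$ is taken in a small $C^2$-neighborhood $\cU$ of a
diffeomorphism extending $F$.

\subsubsection{}\label{s.fol}
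Let $P_{ij}$ be the blocks of $Df$ for the decomposition $\RR^2\times\RR^{d-2}$.
The graphs of linear maps $u(\xi):\RR^{d-2}\to\RR^2$, for
$\xi\in\DD_4\times\WW$, form an invariant bundle exactly when
\[
u=P_{11}^{-1}\big((u\circ f)(P_{21}u+P_{22})-P_{12}\big).
\]
For $f=F$ we have $P_{12}=0$ and $P_{22}=\epsilon\iota$. The $C^1$ norms of
$P_{11}^{-1}$, $P_{21}$ and $F$ are bounded independently of $\epsilon$. So, for
$\epsilon$ small and $f$ close to $F$ in $C^2$, the right-hand side is a
contraction of a small ball about $0$ in the space of $C^1$ maps $u$. Its fixed
point tends to $0$ in $C^1$ as $f\to F$. We obtain a $C^1$ invariant bundle
$E^s$, on which $\|Df\|\le2\epsilon$.

Since $\eta$ and $\epsilon$ are small, the cone field $|\dot w|\le|\dot z|$ is
strictly invariant and dominates $E^s$. So $E^s$ is tangent to the strong stable
foliation, which is therefore $C^1$ and $C^1$-close to the foliation by the sets
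$\{z\}\times\WW$. Let $\pi:N\to\Int\DD$ be the projection to $\{w=0\}$ along its
leaves, and put
\[
T(z)=\pi(f(z,0)),\qquad z\in\DD .
\]
Then $\pi$ is a $C^1$ submersion with uniformly contracted fibers, and
$\pi\circ f=T\circ\pi$. As $f\to F$ in $C^2$, we have $T\to T_*$ in $C^1$. Hence
(P1)--(P5) hold for all $f\in\cU$.

On $N\setminus\Int f(N)$, choose a continuous field of $2$-planes in the cone
which is horizontal on $\partial N$ and is the image of the horizontal field on
$f(\partial N)$. This is possible because these planes are the graphs of a convex
set of linear maps. Push the field forward by $f$. By domination it extends
continuously over the maximal invariant set, and we get an invariant dominated
splitting $E^s\oplus E^{cu}$ on all of $N$. On the cone, $D\pi$ multiplies norms
by a factor between $0.6$ and $1.2$. Therefore
\begin{equation}\label{e.cu}
\|(Df^n|_{E^{cu}})^{-1}\|\le2\|(DT^n)^{-1}\|,\qquad
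|\det Df|_{E^{cu}}|\ge\tfrac14|\det DT|>1 .
\end{equation}
This gives volume hyperbolicity. A quasi-repeller in $\BB$ would have a compact
neighborhood $W\subset\BB$ with $f(W)\supset W$, which is impossible because $f$
contracts volume. Part (a) of Theorem A is proved.

\subsubsection{}\label{s.disc}
Let $R=[-\frac14,\frac14]\times[-\frac1{4b},\frac1{4b}]$. Near $R\times\WW$ we
have $F=T_*\times\epsilon\iota$, and $T_*$ embeds a neighborhood of $R$. Extend
this embedding to a smooth diffeomorphism $\overline T$ of the $2$-sphere. For
small $\epsilon$, the sphere $\{w=0\}$ is $2$-normally hyperbolic and attracting
for $\overline T\times\epsilon\iota$. Using a bump function, we extend
$f|_{R\times\WW}$ to a $C^2$-small perturbation of this product. By
\cite[Theorem 4.1]{HPS}, its maximal invariant set in $\{|w|\le1\}$ is a $C^2$
sphere, $C^2$-close to $\{w=0\}$. Let $\Sigma_f$ be the part of this sphere over
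$R$. It is a locally invariant, normally hyperbolic disc, and it contains every
$f$-orbit that stays in $R\times\WW$.

In the coordinate $z$, the map induced on $\Sigma_f$ is $C^2$-close to $T_*$. So
the horseshoe of \ref{s.horse} continues to a basic set
$\Lambda_f\subset\Sigma_f$ with one-dimensional unstable manifolds. Its stable
manifolds are transverse to $\Sigma_f$. By Theorem~\ref{t.N}, for every $f\in\cU$
the set $\Lambda_f$ has a quadratic tangency as in Lemma~\ref{l.unfold}, and the
corresponding set $\Xi$ projects into $\{|z|<1/2\}$.

Let $p_f\in\Lambda_f$ be the continuation of the origin. For $x\le0$ we have
$F(x,0,0)=(\psi(x),0,0)$, so the stable manifold of the origin contains
$(-1,0,0)$. This point projects into $\Int O$. Since compact parts of stable
manifolds vary continuously,
\begin{equation}\label{e.p}
W^s(p_f)\cap\pi^{-1}(O)\ne\emptyset\qquad\text{for every }f\in\cU .
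\end{equation}

\subsection{The criterion applies to the example}
Fix $f\in\cU$, with its quotient map $T$.

\subsubsection{}
We first show that typical orbits visit the good strips with a frequency which
does not depend on $L$. Put
$\sigma_n(z)=\#\{0\le k<n:T^{2k}z\in G_1\}$.

\begin{lem}\label{l.freq}
For almost every $z\in\DD$ we have $\sigma_n(z)>\rho n$ for all large $n$.
Moreover, every disc of radius $c_0/2$ in $\DD$ contains a point $z'$ such that
$T^iz'\in G_1$ for some $0\le i<n_0$.
\end{lem}

\begin{proof}
Given strips $\Delta^0,\dots,\Delta^{n-1}$, the map $T^n$ is injective on
$\bigcap_kT^{-k}(\Delta^k)$. So this set has area at most
$\area(\DD)\prod_kj_{\Delta^k}^{-1}$. By (P1), the points whose first $n_0$
iterates avoid $G_1$ form a set of area at most $4^{-n_0}\area(\DD)$. The second
assertion follows from the choice of $n_0$.

Let $\tau=1/(4C_0^2)$. Summing over itineraries of length $2n$ gives
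\[
\int_\DD\tau^{\sigma_n}\le
\area(\DD)\Big(\tau C_0+\frac1{4C_0}\Big)^nC_0^n=2^{-n}\area(\DD).
\]
Since $\tau^\rho=2/3$, the set $\{\sigma_n\le\rho n\}$ has area at most
$(3/4)^n\area(\DD)$. The Borel--Cantelli lemma gives the first assertion.
\end{proof}

\begin{prop}\label{p.cover}
Every non-empty open set $U\subset\DD$ has a forward iterate containing $O$.
\end{prop}

\begin{proof}
We claim that if $z\in G_1$ and $B(z,r)\subset\DD$, then
\begin{equation}\label{e.good}
T^2(B(z,r))\supset B\big(T^2z,\min\{c_0,Lr/C_1\}\big).
\end{equation}
Take a segment starting at $T^2z$ and shorter than this radius. Its lift starting
at $Tz$ has length less than $C_1c_0=\theta/2$. Lift once more, starting at $z$.
By (P2), as long as this second lift is in $G_2$, the function $t$ varies along
it by less than $\theta$, and its length is less than $r$. So it leaves neither
$G_2$ nor $B(z,r)$, and the claim follows.

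Choose $z\in U$ satisfying the first assertion of Lemma~\ref{l.freq}, and
$0<r_0\le c_0$ with $B(z,r_0)\subset U$. Put $r_{k+1}=\min\{c_0,Lr_k/C_1\}$ if
$T^{2k}z\in G_1$, and $r_{k+1}=r_k/C_1^2$ otherwise. By \eqref{e.ball} and
\eqref{e.good}, we have $T^{2k}(U)\supset B(T^{2k}z,r_k)$. If $r_k<c_0$ for every
$k$, then for large $n$,
\[
r_n\ge r_0L^{\sigma_n(z)}C_1^{-2n}\ge4^nr_0,
\]
which is absurd. So some iterate of $U$ contains a disc of radius $c_0$.

Apply the second assertion of Lemma~\ref{l.freq} to the concentric disc of radius
$c_0/2$. By \eqref{e.ball}, a later iterate of $U$ contains $B(T^{i+1}z',c_1)$.
The center of this disc is in $T(G_1)\subset\DD'\cap\{y>1/2\}$, so (P3) finishes
the proof.
\end{proof}

All the hypotheses of Proposition~\ref{p.crit} now hold. Since
$f(\BB)\subset N$, there is a unique quasi-attractor $Q_f$ in $\BB$, and
$\pi(Q_f)\supset O$. By \eqref{e.p}, $Q_f$ meets $W^s(p_f)$, so $p_f\in Q_f$.

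\subsubsection{}
The next proposition completes part (b) of Theorem A.

\begin{prop}\label{p.loc}
If $\cU$ is small enough, every class $\cK\subset\BB$ other than $Q_f$ lies in
$\Sigma_f$.
\end{prop}

\begin{proof}
The set $\pi(\cK)=T(\pi(\cK))$ lies in $\DD'$ and is disjoint from $\pi(Q_f)$,
hence from $O$. By (P4), a point of $\pi(\cK)$ with $|x|\le1/2$ belongs to
$\Delta_0$, and its image has $|x|<1/3$. So $\cK\cap\pi^{-1}\{|x|\le1/2\}$ is
trapping for $f|_\cK$, and it is either all of $\cK$ or empty.

In the first case, $\cK$ lies in the maximal invariant set of
$\pi^{-1}(\Delta_0)$. For $f=F$ this set is contained in $\Int R\times\{0\}$.
Indeed, if $z$ and $T_*z$ are both in $\Delta_0\subset\{|y|\le1/10\}$, the shape
of $\gamma$ forces $|t|\le1/10$ at $z$ and $|x|\le V$ at $T_*z$. Maximal
invariant sets vary upper semicontinuously, so for $f$ close to $F$ we get
$\cK\subset R\times\WW$. Hence $\cK\subset\Sigma_f$.

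In the second case, (P5) gives $\pi(\cK)\subset A\cap\{|x|>1/2\}$. We show that
this is impossible. By a \emph{crossing arc} we mean a $C^1$ arc in $Z$, tangent
to $\cE$, which joins the two boundary curves of $A$. Each crossing arc meets
$S\subset O$. Along a curve in $Z$ tangent to $\cE$, the derivative of $|z|$ with
respect to $x$ has absolute value at least $1/5$, and the width of $A$ is at most
$V$. So a curve tangent to $\cE$ through a point of $\pi(\cK)$ leaves $A$, in each
direction, before $x$ has varied by more than $5V\le1/20$. If its endpoints are
outside $A$, it therefore contains a crossing arc through that point. This
applies in particular to horizontal lines.

Let $z\in\pi(\cK)$ and take a crossing arc through $Tz$. Lift it at $z$. By (P5)
the lift is tangent to $\cE$ and stays in $\{|x|<2\}$. It then also stays in
$\{|y|<2\}$, so it never reaches $\partial\DD$ and the whole arc lifts. The
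endpoints of the lift have $|x|>5/4$ and are outside $A$. Thus the lift contains a
crossing arc through $z$. By (P5), $T$ at least halves horizontal distances on
this arc.

Starting at $T^nz$ and repeating, we find a crossing arc through $z$ whose image
under $T^n$ has diameter at most $2^{-n}$. This arc meets $O\subset\pi(Q_f)$, and
$\pi(Q_f)$ is forward invariant. So the disjoint compact sets $\pi(\cK)$ and
$\pi(Q_f)$ are within $2^{-n}$ of each other for every $n$, a contradiction.
\end{proof}

\subsubsection{}
We now produce the saddles.

\begin{prop}\label{p.wild}
For $2\le r\le\infty$ and $C^r$-generic $f\in\cU$, the point $p_f$ is accumulated
by periodic saddles whose orbits are classes different from $Q_f$.
\end{prop}

\begin{proof}
Let $\mathcal V_k$ be the set of $f\in\cU$ which have a hyperbolic periodic orbit
in $N$ of unstable dimension two, projecting into $\{|z|<1/2\}$ and passing at
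distance less than $1/k$ from $p_f$. This set is open. The projection of such an
orbit is a source of $T$. By (P4) and (P1), each of its points has only one
preimage. So Proposition~\ref{p.crit}(3) applies, and it remains to prove that
$\mathcal V_k$ is $C^r$-dense in $\cU$.

Given $f\in\cU\cap\Diff^r(M)$, apply Lemma~\ref{l.unfold} to $\Lambda_f$, $p_f$ and
the tangency of \ref{s.disc}. We get $g\in\cU$, arbitrarily $C^r$-close to $f$,
with a periodic orbit in the required position and with eigenvalue $1$. At the
period, the $d-2$ eigenvalues along $E^s$ have modulus less than $1$. The other
two are those of the quotient map, and by (P1) their product has modulus greater
than $1$. So one of them is $1$ and the other has modulus greater than $1$.

Compose $g$ with a $C^\infty$-small diffeomorphism supported near one point of
the orbit and equal, near that point, to a homothety centered there of ratio
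slightly greater than $1$. All the eigenvalues are multiplied by this ratio, so
the resulting diffeomorphism belongs to $\mathcal V_k$.
\end{proof}

\subsection{The SRB measure and its support}

\subsubsection{}
Fix $f\in\cU$ and put $g=f^2$. By (P2) and \eqref{e.cu}, for $\xi\in N$ we have
\[
\prod_{k=1}^n\|Dg^{-1}|_{E^{cu}(g^k\xi)}\|\le(2C_1^2)^nL^{-\sigma_n(\pi\xi)} .
\]
Since $\pi$ is a $C^1$ submersion, Lemma~\ref{l.freq} shows that for almost every
$\xi$ this is at most $2^{-n}$ for large $n$. So Theorem~\ref{t.ABV} applies to
$g$ on $N$.

\begin{prop}
The map $f$ has an SRB measure $\mu_f$ whose statistical basin contains almost
all of $\BB$.
\end{prop}

\begin{proof}
Let $\mu$ be one of the measures given by Theorem~\ref{t.ABV} for $g$. Its
statistical basin in $N$ is a union of fibers, say $\pi^{-1}(X_\mu)$ with
$X_\mu\subset\pi(N)$, and $T^2(X_\mu)\subset X_\mu$. Projecting the unstable disc
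of \ref{s.srb}, we see that $X_\mu$ has full measure in some non-empty open set.

By Proposition~\ref{p.cover}, an even iterate of that open set contains $O$ or
$T(O)$. As $T$ maps null sets to null sets, $X_\mu$ has full measure in
$O\cap T(O)$. This intersection has non-empty interior, by (P4) applied near
$(0,y_0)$. The sets $X_\mu$ of distinct measures are disjoint, so there is only
one measure $\mu$.

The $g$-basin of $f_*\mu$ also has positive measure in $N$, so $f_*\mu=\mu$. Thus
$\mu$ is an SRB measure for $f$. Averaging $\varphi+\varphi\circ f$ along
$g$-orbits, for continuous $\varphi$, shows that its $f$-basin contains its
$g$-basin. Since $f(\BB)\subset N$, the proposition follows.
\end{proof}

\subsubsection{}
Let $H_f$ be the support of $\mu_f$. It contains an unstable disc, so
$\pi(H_f)\supset O$ by Proposition~\ref{p.cover}. Being transitive, $H_f$ lies in
a class, and this class is $Q_f$ by Proposition~\ref{p.crit}(1). By \eqref{e.p}
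we have $p_f\in H_f$. Together with Proposition~\ref{p.wild}, this proves part (d)
of Theorem A.

If $\xi\in B(\mu_f)$, then $\omega(\xi)\supset H_f$, so the orbit of $\xi$ enters
$\pi^{-1}(\Int O)$. From then on it shares its fiber with an orbit of $H_f$. Hence
$\omega(\xi)=H_f$. The same argument shows that $H_f$ is contained in every
compact invariant subset of $N$ whose projection contains $O$.

By \ref{s.srb}, there is a hyperbolic periodic orbit $\cP$ of unstable dimension
two with a point $q\in\pi^{-1}(\Int O)$. By Proposition~\ref{p.cover}, $W^s(\cP)$
meets transversally every $2$-disc in $N$ tangent to $E^{cu}$. Applied to discs in
$W^u(\cP)$, this shows that $\overline{W^u(\cP)}$ is the homoclinic class of $q$.
Applied to an unstable disc in $H_f$, together with the inclination lemma, it
gives $\overline{W^u(\cP)}\subset H_f$. The reverse inclusion holds because
$\pi(W^u(\cP))\supset O$. So $H_f$ is a homoclinic class.

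Finally, an embedded surface containing $H_f$ would coincide with
$W^u_{\rm loc}(q)$ near $q$. This is impossible, since $H_f$ contains homoclinic
points in $W^s_{\rm loc}(q)\setminus\{q\}$ which converge to $q$. This proves part
(c) and completes the proof of Theorem A.\qed

\section{Arbitrary manifolds. Proof of Theorem B}\label{s.B}

\subsection{Building the example}

\subsubsection{}
Take a handle decomposition of $M$ with one $0$-handle and one $d$-handle. By the
theorem of Smale and Shub--Sullivan \cite{Sm}, \cite[\S1]{SS}, the given isotopy
class contains a smooth diffeomorphism $g$ fitted to this decomposition. It
satisfies Axiom A and strong transversality, and its basic sets are
zero-dimensional. They consist of one fixed sink, one fixed source, and finitely
many sets of saddle type. (In the class of the identity, the time-one map of a
Morse--Smale gradient flow with one minimum and one maximum will do.)

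\subsubsection{}
We use the following surgery. Let $B$ be a smooth closed ball with
$g(B)\subset\Int B$, and let $E:B\to\Int B$ be a smooth embedding with the same
effect on orientation as $g|_B$. By the disc theorem \cite{Pa}, there is a
diffeomorphism $h$, supported in $\Int B$ and isotopic to the identity, such that
$h\circ g=E$ on $B$. The ball $B$ is trapping for $h\circ g$, and the classes
outside $B$ are those of $g$.

We apply it three times. First, on a small ball around the sink, we take for $E$
the product of an iterate of Smale's horseshoe map of the disc with a strong
linear contraction of suitable orientation. This replaces the sink by a new sink
and a horseshoe $\Theta$ conjugate to a full shift. We choose the iterate so that
the entropy of $\Theta$ exceeds that of the other basic sets, and also exceeds
\[
h_0=d\log\big(1+\sup\nolimits_\BB\|DF\|\big)
\]
for both orientations of $F$.

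Second, we install $F$ on a small ball $\BB^+$ around the new sink. Third, we
apply the surgery to the inverse map and install $F$ on a small ball $\BB^-$
around the source. The result is a smooth diffeomorphism $f_0$ in the given
isotopy class, with $f_0=F$ on $\BB^+$ and $f_0^{-1}=F$ on $\BB^-$. Its classes
outside these balls are finitely many zero-dimensional basic sets of saddle type.

\subsection{Properties of the example}
Let $\cU$ be a $C^2$-neighborhood of $f_0$ on which Theorem A applies to $f$ in
$\BB^+$ and to $f^{-1}$ in $\BB^-$. The chain-recurrent set is upper
semicontinuous, and trapping sets and basic sets persist. So we may assume that
the classes of $f\in\cU$ outside $\BB^+\cup\BB^-$ are the continuations of the
basic sets above.

None of these basic sets contains its unstable manifolds or its stable manifolds,
so none is a quasi-attractor or a quasi-repeller. By Theorem A(a), there is no
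quasi-repeller in $\BB^+$ and no quasi-attractor in $\BB^-$. Parts (a) and (b) of
Theorem B now follow from Theorem A(a)--(c). Inversion is a homeomorphism of
$\Diff^r(M)$, so intersecting the two residual sets given by Theorem A(d) proves
(c).

If the forward orbit of a point never enters $\BB^+$, then either it converges to
one of the basic sets, or the point lies in $\bigcap_{n\ge0}f^{-n}(\BB^-)$. The
first set of points is null, because a basic set of a $C^2$ diffeomorphism which
is not an attractor has a null basin \cite[Theorem 4.11]{Bo}. The second is null
because $f^{-1}$ contracts volume on $\BB^-$. By Theorem A(c), almost every point
of $M$ therefore lies in $B(\mu_f)$ and has $\omega$-limit set $H_f$. So the basin
of a compact invariant set has full measure if the set contains $H_f$, and is null
otherwise. This proves (d) for $f$, and the proof for $f^{-1}$ is symmetric.

On their maximal invariant sets in $\BB^+$ and $\BB^-$, the maps $f$ and $f^{-1}$
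have entropy at most $h_0$, by the usual bound in terms of the Lipschitz
constant. Every ergodic measure is carried by a class. So an ergodic measure
maximizes entropy exactly when it is the unique entropy maximizing measure of the
continuation of $\Theta$. The ergodic decomposition gives (e).\qed

\end{document}
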